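\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calf}{\mathcal{F}}

\begin{document}

\title[Homomorphisms between surface braid groups]{Homomorphisms between finite index subgroups of surface braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be closed orientable surfaces of genus at least 2, and let $n\geq 2$ and $m\geq 1$.
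We show that every injective homomorphism from a finite index subgroup of the braid group $B_n(M)$ into $B_m(N)$ is given by lifting braids along a finite covering $N\to M$ and forgetting some strands.
Injectivity may be replaced by the condition that the homomorphism is non-trivial on a power of one local twist.
It follows that $B_n(M)$ embeds in $B_m(N)$ if and only if $\chi(N)/\chi(M)$ is an integer equal to $m/n$, and that the Fadell-Neuwirth sequences of $M$ over at least two points do not virtually split.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected and orientable surface of genus $g\geq 2$, and let $x=\{x_1,\ldots,x_n\}$ be a set of $n\geq 2$ points of $M$.
We write $B_n(M)=B(M,x)$ for the braid group based at $x$, and $PB_n(M)=P(M,x)$ for the pure braid group.
Automorphisms of these groups were studied by Irmak-Ivanov-McCarthy \cite{iim}.
Kida-Yamagata \cite{ky1}, \cite{ky2} proved that every injective homomorphism from a finite index subgroup of $PB_n(M)$ into $PB_n(M)$ is induced by a homeomorphism of $(M,x)$, and deduced the co-Hopfian property.
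Their proof, through superinjective maps, uses that the source and the target have the same maximal rank of abelian subgroups.

Later work has allowed the target to vary, but for the whole group only.
Chen \cite{chen-surj} described the surjections from $PB_n(M)$ onto $PB_m(M)$, and Chen-Salter \cite{cs-hol} studied holomorphic maps between configuration spaces of Riemann surfaces.
These arguments rest on the cohomology ring of the configuration space, which is not known for its finite covers.
For braid groups of the disk, see \cite{bm} and the recent classification of irreducible homomorphisms in \cite{dhms}.
In this paper the source is an arbitrary finite index subgroup, and no condition relates the genus or the number of strands of the target to those of the source.

Let $N$ be a closed, connected and orientable surface of genus $h\geq 2$, and let $y=\{y_1,\ldots,y_m\}$ be a set of $m\geq 1$ points of $N$.
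Let $p\colon N\to M$ be a finite covering with $p(y)\subset x$.
A braid in $B(M,x)$ lifts to a braid in $N$ starting at $y$.
The braids whose lift also ends at $y$ form a finite index subgroup, on which lifting defines a homomorphism $p^*$ into $B(N,y)$.
For $y=p^{-1}(x)$, this is the embedding studied by Gon\c{c}alves-Guaschi \cite{gg-cov}.
Following \cite{ky2}, we call a simple closed curve $\beta$ in $M\setminus x$ a {\it hole-bounding curve (HBC)} if it bounds a disk containing at least two points of $x$.
The Dehn twist $t_\beta$ about it is a pure braid.

\begin{thm}\label{thm-main}
Let $\Gamma$ be a finite index subgroup of $B(M,x)$, and let $f\colon \Gamma\to B(N,y)$ be a homomorphism.
Suppose that $f$ is injective or, more generally, that $f$ is non-trivial on $\Gamma\cap\langle t_\beta\rangle$ for some HBC $\beta$.
Then there exists a finite covering $p\colon N\to M$ with $p(y)\subset x$ such that $p^*$ is defined on $\Gamma$ and $f=p^*$ on $\Gamma$.
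\end{thm}

Some hypothesis on $f$ is needed because $P(M,x)$ has non-abelian free quotients.
The statement for injective maps fails for $n=1$, as the section in Section \ref{subsec-twist} shows.
We put $d=(h-1)/(g-1)$.

\begin{cor}\label{cor-full}
The injective homomorphisms from $P(M,x)$ or $B(M,x)$ into $B(N,y)$ are exactly the maps $p^*$ with $y=p^{-1}(x)$.
Such a homomorphism exists if and only if $d$ is an integer and $m=dn$.
\end{cor}

\begin{cor}\label{cor-virt}
The following assertions hold:
\begin{enumerate}
\item If a finite index subgroup of $B_n(M)$ embeds in $B_m(N)$, then $d$ is an integer and $n\sqrt{d}\leq m\leq nd$.
\item If $d$ is an integer and $(n-1)d<m\leq nd$, then some finite index subgroup of $B_n(M)$ embeds in $B_m(N)$.
\item No finite index subgroup of $B_n(M)$ embeds in a braid group of a compact orientable surface which has non-empty boundary or genus at most 1.
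\end{enumerate}
\end{cor}

When $g=h$, an injection therefore exists only for $m=n$, and $p$ is a homeomorphism.
The case $(h,m)=(g,n)$ is the theorem of Kida-Yamagata on injective homomorphisms, of which we obtain a different proof.
Theorem \ref{thm-main} shows that every injection is of the form $p^*$, but we do not decide for every subset $y$ of $p^{-1}(x)$ whether $p^*$ is injective.
This accounts for the gap between assertions (i) and (ii).

\begin{cor}\label{cor-split}
For $m>n\geq 2$, the forgetful homomorphism from the mixed braid group $B_{n,m-n}(M)$ onto $B_n(M)$ has no section over any finite index subgroup.
Hence one cannot continuously add any positive number of points to configurations of $n$ points in $M$, even after passing to a finite cover of the configuration space.
\end{cor}

That the sequence of pure braid groups does not split is due to Gon\c{c}alves-Guaschi \cite{gg-pure} (see also \cite{chen-sec}).
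For unordered points, Makri \cite{makri} showed that a section over $B_n(M)$ can exist only if $n+2g-2$ divides $m-n$.
Corollary \ref{cor-split} excludes all the remaining cases.

The next section collects notation and elementary facts, outlines the proof of Theorem \ref{thm-main}, and derives the corollaries from it.

\section{Preliminaries}

\subsection{Notation and terminology}

We orient $M$ and $N$, and put $P=P(M,x)$.
This is the fundamental group of the ordered configuration space $\Conf_n(M)$, and we identify it with the kernel of the map $\PMod(M,x)\to\Mod(M)$ between mapping class groups (see \cite{fm}).
The groups $B(M,x)$ and $B(N,y)$ are torsion-free.

\medskip

\noindent {\bf Coordinates.} We denote by $\pr_s$ both the $s$-th projection $M^n\to M$ and the induced homomorphism $P\to\pi_1(M,x_s)$, and call $\pr_s(\gamma)$ a {\it coordinate} of $\gamma$.
For a homomorphism $f$ into $P(N,y)$ and $J\subset y$, let $f_J$ be the composition of $f$ with the map forgetting the strands outside $J$.
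We write $f_j$ and $f_{jl}$ when $J=\{y_j\}$ and $J=\{y_j,y_l\}$.
A homomorphism into a surface group and a continuous map inducing it are denoted by the same letter, and $\simeq$ means free homotopy.
In $\pi_1(N)$, roots are unique, centralizers of non-trivial elements are cyclic, and finite index subgroups have trivial centralizer.
In particular, two homomorphisms into $\pi_1(N)$ that agree on a finite index subgroup are equal.

\medskip

\noindent {\bf HBCs.} A {\it 2-HBC} is an HBC encircling exactly two marked points.
The arc joining them inside its disk is its {\it defining arc}.
Let $G_\beta$ denote the stabilizer of an HBC $\beta$ in the pure braid group.
It is the centralizer of every non-trivial power of $t_\beta$.
A homomorphism defined on a finite index subgroup $\Gamma$ is said to {\it detect} $\beta$ if it is non-trivial on $\Gamma\cap\langle t_\beta\rangle$.

\medskip

\noindent {\bf The diagonal class.} We write $\omega$ for the fundamental cohomology class of any closed oriented surface.
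If $\{\xi_i,\eta_i\}$ is a symplectic basis of $H^1(N)$, then the class of the diagonal in $N\times N$ is
\begin{equation}\label{eq-diag}
[\Delta]=\omega\times 1+1\times\omega-\sum_i(\xi_i\times\eta_i-\eta_i\times\xi_i).
\end{equation}
It vanishes on $\Conf_2(N)$, and its restriction to the diagonal is $\chi(N)\omega$.
Its use to constrain homomorphisms between braid groups is taken from \cite{chen-surj} and \cite{chen-sec}.

\begin{lem}\label{lem-path}
Let $c$ be a path in $M$ from $x_s$ to $x_t$ with $\pr_s(\gamma)=c\,\pr_t(\gamma)c^{-1}$ for all $\gamma$ in a subgroup $G$ of $P$.
\begin{enumerate}
\item If $G$ is of finite index in $P$, then $c$ is a null-homotopic loop.
\item If $G$ is of finite index in $G_\alpha$ for a 2-HBC $\alpha$, then $c$ is a null-homotopic loop or is homotopic in $M$ to the defining arc of $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $s\neq t$ and, in case (ii), that $\alpha$ does not encircle both $x_s$ and $x_t$.
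Then some element of $G$ pushes one of these points along an essential loop and fixes the other, which is impossible.
In the remaining cases, the constant path or the defining arc has the same property as $c$.
It is homotopic to $c$ because $\pr_s(G)$ has trivial centralizer.
\end{proof}

\subsection{Images of twists}\label{subsec-twist}

The first projection $\Conf_r(M)\to M$ has a section.
Indeed, retract $M$ onto a non-separating circle, and add to a point $w$ the $r-1$ non-trivial rotations of its image through multiples of $2\pi/r$.
Let $\beta$ be an HBC bounding a disk $D$.
Moving $D$ as the first point of this section and the marked points outside $D$ as the other points, we obtain a subgroup $H_\beta$ of $G_\beta$.
It is isomorphic to the fundamental group of the unit tangent bundle $\UT(M)$, has center $\langle t_\beta\rangle$, and commutes with the pure braid group $P_D$ of $D$.
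Every finite index subgroup of $H_\beta$ is a central extension of a closed surface group with non-zero Euler number, so its center is torsion in its abelianization.
The use of this fact below goes back to Bridson \cite{bridson} and to Mess (see \cite{cs-bir}).

If $m=2$ and $c$ is an HBC in $(N,y)$, then $G_c=H_c\cong\pi_1(\UT(N))$, and the two coordinates on $G_c$ are conjugate by the defining arc of $c$.

\begin{lem}\label{lem-twist}
Let $\Gamma$ be a finite index subgroup of $P$, let $f\colon\Gamma\to P(N,y)$ be a homomorphism, and let $z\in\Gamma\cap\langle t_\beta\rangle$ for an HBC $\beta$.
\begin{enumerate}
\item All coordinates of $f(z)$ are trivial, and a non-zero power of $f(z)$ is a product of powers of twists about disjoint HBCs.
\item If $f$ detects $\beta$, then so does some $f_{jl}$.
\item Suppose $m=2$ and $f(z)\neq 1$. Then $f(z)$ is a power of the twist about an HBC $c$, and $f(\Gamma\cap G_\beta)\subset G_c$. The maps $f_1\simeq f_2$ have non-zero degree on the surface group $(\Gamma\cap H_\beta)/(\Gamma\cap\langle t_\beta\rangle)$. Moreover, $f$ detects a 2-HBC.
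\end{enumerate}
\end{lem}

\begin{proof}
(i) If $f_j(z)\neq 1$, then $f_j(\Gamma\cap H_\beta)$ is infinite cyclic, whereas $z$ is torsion in the abelianization of $\Gamma\cap H_\beta$.
If a power of $f(z)$ had a pseudo-Anosov component, then a finite index subgroup of $\Gamma\cap H_\beta$ would scale its unstable measured lamination.
The logarithm of the scaling factor would be a homomorphism into $\mathbb{R}$ that is non-zero on a power of $z$, again a contradiction.
Hence a power of $f(z)$ is a multitwist.

Suppose that one of its curves is essential in $N$, and list those isotopic to it in $N$ as $c_0,\ldots,c_r$ in their linear order.
Their exponents sum to zero because $f(z)$ is trivial in $\Mod(N)$, so $r\geq 1$.
A marked point lying between $c_0$ and $c_1$ then has a non-trivial coordinate, which is impossible.

(ii) Take an outermost curve $c$ of the multitwist, and two points $y_j$, $y_l$ inside $c$ which no other curve of the multitwist encircles together.
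Forgetting all other points leaves a non-trivial power of $t_c$.

(iii) A power of $f(z)$ is a non-trivial power of some $t_c$, so $f(\Gamma\cap G_\beta)\subset G_c$.
As $f(z)$ has trivial coordinates, it lies in $\langle t_c\rangle$.
The map $\Gamma\cap H_\beta\to G_c$ is a morphism of central extensions which is injective on the center.
Comparing Euler numbers shows that the map between the base surfaces has non-zero degree.

The group $f(\Gamma\cap P_D)$ lies in $G_c$ and commutes with $f(\Gamma\cap H_\beta)$, so it lies in $\langle t_c\rangle$.
We thus have a homomorphism $\Gamma\cap P_D\to\Z$ that is non-zero on the central element $z$.
Its transfer to $P_D$ is non-zero on $z$, and hence on one of the standard generators $t_\alpha$ of $P_D$, where $\alpha$ is a 2-HBC.
The value of the transfer at $t_\alpha$ is a sum of values on powers of conjugates of $t_\alpha$.
The last assertion follows.
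\end{proof}

\subsection{Outline}

Sections \ref{sec-hol} and \ref{sec-mon} treat the case $m=2$.
We give $M$ a generic complex structure, and let $X$ be the finite cover of the configuration space corresponding to $\Gamma$.
In Section \ref{sec-hol}, we replace $f$ by a holomorphic map from $X$ to the configuration space of two points in a curve $C'$.
In Section \ref{sec-mon}, we vary the complex structure, so that a finite index subgroup of $\Mod(M)$ acts on $H^1(C')$.
Intersecting the diagonal class with suitable branched covers of tori, we show that the stretch factor of a pseudo-Anosov map is attained on $H^1(C')$.
This forces each coordinate of $f$ to depend on a single strand, and produces the covering $p$.

Section \ref{sec-coord} determines the coordinates of $f$ for arbitrary $m$.
In Section \ref{sec-rigid}, we show that $f$ is determined by its coordinates.

\subsection{Proof of the corollaries}

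We assume Theorem \ref{thm-main}.
If $x_s\notin p(y)$, then $p^*$ kills the braids moving only $x_s$.
Thus $p(y)=x$ whenever $p^*$ is injective.
Conversely, suppose that $y$ contains $p^{-1}(\{x_1,\ldots,x_{n-1}\})$ and meets $p^{-1}(x_n)$.
An element in the kernel of $p^*$ is pure.
By induction on $n$, it lies in $\pi_1(M\setminus\{x_1,\ldots,x_{n-1}\},x_n)$, and it is then trivial because its lift to a covering space is null-homotopic.
This proves Corollary \ref{cor-virt} (ii).
It also proves Corollary \ref{cor-full}, since $P$ acts transitively on each fiber $p^{-1}(x_s)$.

Suppose that $p^*$ is injective, and put $m_s=|y\cap p^{-1}(x_s)|\leq d$.
For $s\neq t$, every arc defining a 2-HBC around $x_s$ and $x_t$ has a lift with both ends in $y$, since otherwise $p^*$ kills the twist.
An arc gives a bijection $p^{-1}(x_s)\to p^{-1}(x_t)$.
Pushing $x_t$ composes it with an arbitrary element of the transitive monodromy group.
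Averaging over this group, we obtain $m_sm_t/d\geq 1$.
Hence $m=\sum m_s\geq n(\prod m_s)^{1/n}\geq n\sqrt{d}$.
This proves Corollary \ref{cor-virt} (i), and Corollary \ref{cor-split} is the case $d=1$.

Finally, let $N_1$ be a compact orientable surface with non-empty boundary.
Attach a surface of genus 2 to each boundary component to obtain a closed surface $N$.
The map $B_m(N_1)\to B_m(N)$ is injective by \cite{pr}, and the coordinates of pure braids in its image lie in infinite index subgroups of $\pi_1(N)$.
The coordinates of $p^*$ have finite index image, so no finite index subgroup of $B_n(M)$ embeds in $B_m(N_1)$.
A pure braid group of the torus or the sphere is a central extension of a pure braid group of a surface with boundary.
Finite index subgroups of $P$ have trivial center, so Corollary \ref{cor-virt} (iii) follows.

\section{Holomorphic models}\label{sec-hol}

Until the end of Section \ref{sec-coord}, $\Gamma$ is a finite index normal subgroup of $B(M,x)$ contained in $P$.
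We give $M$ a complex structure $C$ whose moduli point lies in no proper closed subvariety of $\mathcal{M}_g$ defined over $\overline{\Q}$.
Let $X\to\Conf_n(C)$ be the finite covering with $\pi_1(X)=\Gamma$.

\subsection{Compactification}

Let $C[n]$ be the Fulton-MacPherson compactification of $\Conf_n(C)$ \cite{fmac}.
It is smooth and projective, and its boundary is a normal crossing divisor with one component $D_I$ for each $I\subset\{1,\ldots,n\}$ with $|I|\geq 2$.
The pull-back of the divisor $\{w_s=w_t\}$ of $C^n$ is $\sum_{I\ni s,t}D_I$.
The meridians of the boundary are the twists about HBCs.

Let $\bar X$ be a smooth projective compactification of $X$ with simple normal crossing boundary, obtained by resolving the normalization of $C[n]$ in $X$ without modifying it over the smooth locus of the boundary.
Each meridian of $\bar X\setminus X$ is a product of powers of twists about disjoint HBCs.
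For each HBC $\beta$, a generator of $\Gamma\cap\langle t_\beta\rangle$ is a meridian.

\begin{lem}\label{lem-rigid}
An effective divisor on $\bar X$ whose rational cohomology class vanishes on $X$ does not meet $X$.
\end{lem}

\begin{proof}
Its class is a linear combination of boundary divisors.
Push it forward to $C[n]$, and let $\Theta$ be the part not contained in the boundary.
Then $\Theta$ is numerically equivalent to some $\sum b_ID_I$, and we must show $\Theta=0$.

Consider the curve $\Sigma_I$ in $D_I$ along which the cluster $I$ moves over $C$, while its shape and the points outside $I$ stay fixed and general.
It meets $D_{I\cup\{r\}}$ with intersection number 1 for each $r\notin I$, and meets no other $D_{I'}$ with $I'\neq I$.
Intersecting it with the pull-back of $\{w_s=w_t\}$ for $s,t\in I$, we obtain $D_I\cdot\Sigma_I=2-2g-(n-|I|)<0$.
These curves cover a dense subset of $D_I$, so
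\[0\leq\Theta\cdot\Sigma_I=b_I\,(D_I\cdot\Sigma_I)+\sum_{r\notin I}b_{I\cup\{r\}}.\]
Descending induction on $|I|$ gives $b_I\leq 0$ for all $I$.
The effective divisor $\Theta-\sum b_ID_I$ is numerically trivial, and hence is zero.
\end{proof}

By Lemma \ref{lem-twist} (i), the coordinates of any $f\colon\Gamma\to P(N,y)$ kill all meridians.
They therefore define maps $f_j\colon\bar X\to N$.
When $m=2$, we put $\Delta_f=(f_1,f_2)^*[\Delta]\in H^2(\bar X;\Q)$.
This class vanishes on $X$.

\begin{lem}\label{lem-class}
Let $m=2$.
The class $\Delta_f$ is a linear combination of boundary divisors on each of which $f_1\simeq f_2$.
It is non-zero if and only if $f$ detects an HBC, and then $f_1^*\omega$ and $f_2^*\omega$ are also non-zero.
\end{lem}

\begin{proof}
Let $X'$ be the complement in $\bar X$ of the boundary divisors whose meridians $f$ does not kill.
Then $f$ factors through $\pi_1(X')$, so $\Delta_f$ vanishes on $X'$ and is a combination of those divisors.
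If $f$ detects no HBC, there are none.
If $D$ is one of them, then a power of its meridian is sent to a non-trivial power of some $t_c$, by Lemma \ref{lem-twist}.
The centralizer of the meridian is sent into $G_c$.
Since it contains a subgroup mapping onto $\pi_1(D)$, we have $f_1\simeq f_2$ on $D$.

If $f$ detects an HBC, then Lemma \ref{lem-twist} (iii) gives a closed surface mapping to $\bar X$ on which $f_1\simeq f_2$ has non-zero degree.
All three classes are non-zero on it.
\end{proof}

\subsection{Construction of the model}

We use the following theorem of Siu \cite{siu}, also proved by Beauville (see \cite[Theorem 54]{cat}).
A homomorphism from the fundamental group of a compact K\"ahler manifold onto a closed surface group of genus at least 2 factors through the map induced by a holomorphic surjection, with connected fibers, onto a curve of genus at least 2.

Suppose that $m=2$ and that $f$ detects an HBC.
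For $s=1,2$, the image of $f_s$ is of finite index because $f_s^*\omega\neq 0$.
We can therefore write $f_s\simeq u_s\circ\rho_s$, where $\rho_s\colon\bar X\to C_s$ is such a fibration and $u_s\colon C_s\to N$ is a continuous map of degree $d_s\neq 0$.
We orient $N$ so that $d_1>0$, and put $\rho=(\rho_1,\rho_2)$ and $\kappa=(u_1\times u_2)^*[\Delta]$.
We have $\rho^*\kappa=\Delta_f$.

\begin{prop}\label{prop-model}
The map $\rho\colon\bar X\to C_1\times C_2$ is surjective, and the following assertions hold:
\begin{enumerate}
\item A positive multiple of $\kappa$ is the class of an effective divisor $Z$ disjoint from $\rho(X)$, and $u_1\simeq u_2$ on the normalization of each component of $Z$.
\item There are a curve $C'$ of genus at least 2 and finite morphisms $r_s\colon C_s\to C'$ such that the maps $\varphi_s=r_s\circ\rho_s$ satisfy $\varphi_1\neq\varphi_2$ at every point of $X$.
\end{enumerate}
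\end{prop}

\begin{proof}
If the image of $\rho$ were a curve, then $\Delta_f$ would be a non-zero multiple of the class of a general fiber.
This contradicts Lemma \ref{lem-rigid}.

(i) Intersect the combination of divisors in Lemma \ref{lem-class} with a general complete intersection surface in $\bar X$, and push it forward by $\rho$.
We obtain a $\Q$-divisor $Z$ whose class is a positive multiple of $\kappa$.
It is non-zero because $\kappa^2=\chi(N)d_1d_2$.
Each component $Z_i$ is covered by a curve on which $f_1\simeq f_2$, so $u_1\simeq u_2$ on its normalization.
Let $e_{si}$ be the degree of $Z_i\to C_s$.
We have
\[\kappa\cdot Z_i=\chi(N)d_1e_{1i}=\chi(N)d_2e_{2i}.\]
As $e_{1i}$ and $e_{2i}$ are not both zero, they are both positive, $d_2>0$, and $\kappa\cdot Z_i<0$.

The class $\nu=\kappa-\chi(N)(u_1^*\omega\times 1)$ satisfies $\nu\cdot Z_i=0$ and $\nu^2=-\chi(N)d_1d_2>0$.
By the Hodge index theorem, every combination of the $Z_i$ has non-positive square.
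Write $Z=Z_+-Z_-$ with $Z_\pm$ effective and without common components.
Then $Z\cdot Z_-\geq 0$, whereas $\kappa\cdot Z_-<0$ unless $Z_-=0$.
Thus $Z$ is effective, and we rescale it to be integral.
Lemma \ref{lem-rigid}, applied to $\rho^*Z$, shows that $Z$ is disjoint from $\rho(X)$.

(ii) We regard $Z$ as a correspondence from $C_1$ to $C_2$.
It is finite over both factors.
As a cohomological correspondence, $\kappa$ is $u_2^*u_{1*}$, so $\kappa\circ\kappa^t\circ\kappa=d_1d_2\kappa$.
Hence all the effective divisors $Z$, $Z\circ Z^t\circ Z$, $Z\circ Z^t\circ Z\circ Z^t\circ Z,\ldots$ have classes proportional to $\kappa$, and are disjoint from $\rho(X)$ by Lemma \ref{lem-rigid}.
Their supports increase, and the complement of $\rho(X)$ contains only finitely many curves.
The supports therefore stabilize at a curve $Z_\infty$ with $Z_\infty\circ Z_\infty^t\circ Z_\infty=Z_\infty$ as a relation.
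This means that for $w,w'\in C_1$, the finite subsets $Z_\infty(w)$ and $Z_\infty(w')$ of $C_2$ are equal or disjoint.

Let $C'$ be the normalization of the image of the morphism $w\mapsto Z_\infty(w)$ from $C_1$ into a symmetric power of $C_2$, and let $r_1\colon C_1\to C'$ be the induced morphism.
Sending a general point of $Z_\infty(w)$ to $r_1(w)$ defines a morphism $r_2\colon C_2\to C'$.
The curves $Z_\infty$ and $\{r_1=r_2\}$ agree over a general point of $C_1$ and contain no fiber, so they are equal.
Thus $\varphi_1\neq\varphi_2$ on $X$.

If $C'$ had genus at most 1, then some automorphism of $C'$ homotopic to the identity would have its graph meeting $(\varphi_1,\varphi_2)(X)$.
The pull-back of this graph would contradict Lemma \ref{lem-rigid}.
\end{proof}

\section{Monodromy and the case of two strands}\label{sec-mon}

The goal of this section is the following:

\begin{thm}\label{thm-two}
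Suppose that $m=2$ and that $f\colon\Gamma\to P(N,y)$ detects an HBC.
Then there are a finite covering $p\colon N\to M$ and distinct indices $s$, $t$ with $p\circ f_1\simeq\pr_s$ and $p\circ f_2\simeq\pr_t$.
\end{thm}

We keep the notation of Proposition \ref{prop-model}.
Let $N'$ be the oriented surface underlying $C'$.
The morphism $\varphi=(\varphi_1,\varphi_2)\colon X\to\Conf_2(C')$ is dominant, so it induces a homomorphism $\varphi\colon\Gamma\to P(N',y')$ with finite index image.
The class $\Delta_\varphi$ is that of the non-zero effective divisor $\{\varphi_1=\varphi_2\}$.
By Lemmas \ref{lem-class} and \ref{lem-twist} (iii), $\varphi$ detects a 2-HBC $\alpha$.
We number the points so that $\alpha$ encircles $x_1$ and $x_2$.

\subsection{Extension to mapping class groups}

The varieties $C$, $C'$, $\bar X$ and the morphisms $\bar X\to C^n$ and $\varphi_s$ are defined over a finitely generated field.
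They are therefore the fibers, over one point, of smooth projective families and morphisms over a smooth connected quasi-projective variety $B$.
By the choice of $C$, the map $B\to\mathcal{M}_g$ is dominant.
Shrinking $B$, we may assume that the family $\mathcal{X}$ with fiber $X$ is a finite covering of the relative configuration space, and that $\varphi_1\neq\varphi_2$ on $\mathcal{X}$.
Passing to a finite cover of $B$, we may also assume that the monodromy of $C'$ lies in the torsion-free level 3 subgroup of $\Mod(N')$.

The image $\hat\Gamma$ of $\pi_1(\mathcal{X})$ in $\PMod(M,x)$ is of finite index and contains $\Gamma$ as a normal subgroup.
The kernel of $\pi_1(\mathcal{X})\to\hat\Gamma$ is normal and meets $\Gamma$ trivially, so it centralizes $\Gamma$.
Its image in $\PMod(N',y')$ thus centralizes a finite index subgroup of $P(N',y')$.
Such a centralizer is trivial, since it fixes all HBCs and all hole-bounding pairs (see \cite[Lemma 2.2]{ky1}).
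Hence $\varphi$ extends to a homomorphism
\[\hat\varphi\colon\hat\Gamma\to\PMod(N',y').\]
The image of $\hat\Gamma\cap P$ in $\Mod(N')$ is finite, and hence trivial.
Letting $\Lambda$ be the image of $\hat\Gamma$ in $\Mod(M)$, we obtain a homomorphism $\mu\colon\Lambda\to\Mod(N')$ with torsion-free image.
The group $\Lambda$ acts on
\[V=H^1(M;\C)\quad\textrm{and}\quad U=H^1(N';\C),\]
and its image in $\Sp(V)$ is Zariski dense.
We fix an integer $k>0$ such that $\hat\Gamma$ contains the $k$-th power of every element of $\PMod(M,x)$.

\subsection{Branched covers of tori}

By a {\it dual pair} we mean a pair $(a,a')$ of simple closed curves in $M\setminus\{x_3,\ldots,x_n\}$ meeting transversally in exactly one point $o$.
We orient the torus $a'\times a\times\{(x_3,\ldots,x_n)\}$ in $C^n$ so that it meets $\{w_1=w_2\}$ positively.
Its inverse image $T(a,a')$ in $\bar X$ is a closed oriented surface, possibly disconnected, branched over one point of the torus.
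It meets the boundary of $\bar X$ only positively.
The boundary component whose meridian is a power of $t_\alpha$ lies in $\{\varphi_1=\varphi_2\}$ and maps onto $\{w_1=w_2\}$.
Therefore
\begin{equation}\label{eq-pos}
\Delta_\varphi\cdot T(a,a')>0,
\end{equation}
and the same inequality holds for any component of $T(a,a')$ meeting that boundary component.

For $\xi\in H^2(\bar X;\C)$, we define a bilinear form on $V$ by
\[I_\xi(\eta,\eta')=\int_{\bar X}\xi\cup\pr_1^*\eta\cup\pr_2^*\eta'\cup\pr_3^*\omega\cup\cdots\cup\pr_n^*\omega.\]
Up to the sign fixed by the orientation, $\xi\cdot T(a,a')$ is the value of $I_\xi$ at the classes dual to $a'$ and $a$.
If $I_\xi$ is a multiple of the intersection form, then $\xi\cdot T(a,a')$ does not depend on the dual pair.
This is the case for $\xi=\varphi_s^*\omega$, because $I_\xi$ is then $\Lambda$-invariant.
We may thus define
\[\tau_s=\deg(\varphi_s|T(a,a')),\quad s=1,2.\]

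Let $A$ be a thin annular neighborhood of $a$.
The part of the torus in which the first point crosses $A$ is homotopic to $\{o\}\times A\times\{(x_3,\ldots,x_n)\}$.
The homotopy slides both points along $a'$, and creates no new collision.
It preserves orientations, since both surfaces meet $\{w_1=w_2\}$ positively.
Up to homotopy, $T(a,a')$ is therefore a union of annuli and of the components $R$ of the inverse image in $\bar X$ of $\{o\}\times A\times\{(x_3,\ldots,x_n)\}$.
We call these components {\it pieces}.
Let $\bar R$ be the closed surface obtained by collapsing each boundary circle of a piece $R$ to a point.

\begin{lem}\label{lem-comm}
Let $W$ be a component of $T(a,a')$, and let $\psi\in\Mod(M)$ be supported away from $a\cup a'$.
Alternatively, let $W$ be a piece, and let $\psi$ be supported away from $A$.
Then $\mu(\psi^k)$ is represented by an automorphism of $\pi_1(N')$ fixing $\varphi_s(\pi_1(W))$ pointwise.
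In particular, $\mu(\psi^k)=1$ if this subgroup is of finite index.
\end{lem}

\begin{proof}
Move the base configuration into the punctured torus or punctured annulus covered by $W\cap X$, and let $\Theta<P$ be the image of its fundamental group.
The class $\psi$ has a lift $\tilde\psi\in\PMod(M,x)$ commuting with $\Theta$.
The image of $\pi_1(W\cap X)$ is $\Gamma\cap\gamma\Theta\gamma^{-1}$ for some $\gamma\in P$, and it commutes with $\gamma\tilde\psi^k\gamma^{-1}\in\hat\Gamma$.
Now apply $\hat\varphi$ and the natural map $\PMod(N',y')\to\Mod(N',y'_s)\subset\mathrm{Aut}(\pi_1(N'))$.
\end{proof}

\begin{lem}\label{lem-degen}
For every dual pair $(a,a')$, there are a stable curve $N_0$ and a map $q\colon N'\to N_0$, collapsing a possibly empty multicurve to the nodes, with the following properties:
\begin{enumerate}
\item A power of $\mu(t_a^k)$ is a product of twists about all curves of this multicurve, with non-zero exponents of the same sign.
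\item Each $\bar R$ has a complex structure, compatible with its orientation, for which $q\circ\varphi_s\colon\pi_1(R)\to\pi_1(N_0)$ is induced by a holomorphic map $\bar R\to N_0$, for $s=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_1$ be the relative configuration space of $n-1$ points over $B$.
It dominates the finite cover of $\mathcal{M}_{g,n-1}$ determined by its monodromy group.
We can therefore find a punctured disk in an algebraic curve in $B_1$ along which $(M,o,x_3,\ldots,x_n)$ degenerates by pinching the two boundary circles of $A$.
The annulus $A$ becomes a sphere with three special points.

After a finite base change, the family $C'$ has a stable model over the disk.
Let $N_0$ be its central fiber, and let $q$ be the specialization map.
Assertion (i) is the Picard-Lefschetz formula.

The family $\mathcal{X}$ restricts to a finite covering of the family of punctured curves over the punctured disk.
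Normalize the stable model of that family in this covering.
After a further base change, the normalization is unramified over the smooth unmarked part of the central fiber.
The components lying over the sphere above are then, after normalization, the surfaces $\bar R$.
Each $\varphi_s$ is a rational map from this normal surface to the stable model of $C'$.
It is defined off a finite set, and so restricts to a holomorphic map $\bar R\to N_0$.
The complement in $\bar R$ of small disks around the special points and this finite set can be pushed into a nearby fiber, onto the complement of some disks in $R$.
Since the stable model retracts onto $N_0$, assertion (ii) follows.
\end{proof}

By assertion (ii), $q\circ\varphi_s$ kills the boundary circles of the pieces.
For any component $T'$ of $T(a,a')$, any $v,v'\in H^1(N_0)$ and any $s,s'\in\{1,2\}$, we thus have
\begin{equation}\label{eq-pieces}
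(\varphi_s^*q^*v\cup\varphi_{s'}^*q^*v')\cdot T'=\sum_{R\subset T'}\int_{\bar R}\varphi_s^*q^*v\cup\varphi_{s'}^*q^*v'.
\end{equation}
Take $s=s'$, and take classes with product $\omega$ on a component $Q$ of positive genus of the normalization of $N_0$.
We obtain
\begin{equation}\label{eq-deg}
\deg(\varphi_s|T')=\sum_{R\subset T'}\deg(\bar R\to Q),
\end{equation}
where every term is non-negative, and a term is zero if $\bar R$ is not mapped onto $Q$.

\subsection{Vanishing of the degrees}

\begin{prop}\label{prop-tau}
We have $\tau_1=\tau_2=0$.
\end{prop}

The proof uses the following lemma on a sphere $Y$ with five boundary components.
Here mapping classes of $Y$ fix the boundary pointwise.

\begin{lem}\label{lem-five}
Let $\alpha$ be a boundary component of $Y$, let $G$ be a finite index subgroup of $\Mod(Y)$, and let $\phi\colon G\to\pi_1(\UT(N'))$ be a homomorphism.
Suppose that $\phi$ sends a non-trivial power of $t_\alpha$ into the center, and that it kills a non-zero power of the twist about every simple closed curve not isotopic to $\alpha$, boundary curves included.
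Then $\phi$ kills $G\cap\langle t_\alpha\rangle$.
\end{lem}

\begin{proof}
Let $\Pi$ be the central extension of $\pi_1(N')$ by $\Q$ obtained by enlarging the center of $\pi_1(\UT(N'))$.
This group is torsion-free.
The map $\phi$ extends to a homomorphism into $\Pi$ on the group generated by $G$ and the five boundary twists, and kills the four other than $t_\alpha$.
The quotient by these four twists is the fundamental group of the circle bundle $L$ of tangent directions at the marked point corresponding to $\alpha$, over a finite cover $W^\circ$ of $\mathcal{M}_{0,5}$.

Let $W\to\overline{\mathcal{M}}_{0,5}$ be a smooth projective compactification of this cover.
The bundle $L$ extends over $W$, and its Euler class satisfies $e(L)^2\neq 0$ because the cotangent class on $\overline{\mathcal{M}}_{0,5}$ has square 1.
The meridians of the boundary in the total space of $L$ are products of powers of twists about disjoint essential curves, so $\phi$ kills them.
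We obtain $\phi\colon\pi_1(L)\to\Pi$, covering a map $\bar\phi\colon W\to N'$.

The class $\bar\phi^*\omega$ pulls back to zero on $L$.
By the Gysin sequence, it is a rational multiple of $e(L)$.
Its square is zero, so it is zero.
The pull-back of the extension $\Pi$ to $\pi_1(W)$ therefore splits.
If $\phi(t_\alpha)\neq 1$, then this splitting gives a homomorphism $\pi_1(L)\to\Q$ that is non-zero on the fiber.
This forces $e(L)=0$ in $H^2(W;\Q)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-tau}]
Assume, say, $\tau_1\neq 0$, and let $(a,a')$ be any dual pair.
Since $g\geq 2$, there is a dual pair disjoint from $a$.
On some component of its surface $T$, the map $\varphi_1$ has non-zero degree.
Lemma \ref{lem-comm} gives $\mu(t_a^k)=1$, so the curve $N_0$ in Lemma \ref{lem-degen} is smooth.
Equation (\ref{eq-deg}) now has two consequences:
\begin{enumerate}
\item[(a)] $\deg(\varphi_1|T')\geq 0$ for every component $T'$ of every $T(a,a')$.
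\item[(b)] For some piece $R$ of $T(a,a')$, the group $\varphi_1(\pi_1(R))$ is of finite index. By Lemma \ref{lem-comm} and torsion-freeness, $\mu$ kills every element of $\Lambda$ supported away from $a$.
\end{enumerate}

Choose a four-holed sphere in $M$ which has essential boundary curves, is disjoint from some non-separating curve, and contains the disk bounded by $\alpha$ and no other marked point.
Let $Y$ be the complement of that disk in it, and let $G$ be the inverse image of $\hat\Gamma$ in $\Mod(Y)$.
By (b), $\hat\varphi(G)$ lies in $P(N',y')$.
It commutes with $\varphi(t_\alpha^k)$, which is a non-trivial power of the twist about an HBC $c'$.
Hence $\hat\varphi(G)\subset G_{c'}\cong\pi_1(\UT(N'))$.
By Lemma \ref{lem-five}, the element $\gamma=\hat\varphi(t_c^k)$ is non-trivial for some curve $c$ in $Y$ not isotopic to $\alpha$.

The curve $c$ is essential in $M$, so the component of $M\setminus c$ containing $\alpha$ has positive genus.
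Choose a dual pair in this component, passing through $x_2$ and $x_1$ respectively and crossing inside $\alpha$, such that the loop around the puncture of the torus is $t_\alpha^{\pm 1}$.
Let $T'$ be the component of its surface $T$ through the base point.
Then $\Delta_\varphi\cdot T'>0$, and $\gamma$ commutes with $\varphi(\pi_1(T'\cap X))$.

If $\gamma$ is a power of $t_{c'}$, then $\varphi(\pi_1(T'\cap X))\subset G_{c'}$, so $\varphi_1\simeq\varphi_2$ on $T'$.
By (a), we have $\Delta_\varphi\cdot T'=\chi(N')\deg(\varphi_1|T')\leq 0$.
Otherwise the two coordinates of $\gamma$ are non-trivial and freely homotopic.
Their centralizers are cyclic, so $\varphi_1|T'$ and $\varphi_2|T'$ factor up to homotopy through one and the same loop.
By (\ref{eq-diag}), we have $\Delta_\varphi\cdot T'=0$.
Both cases are contradictory.
\end{proof}

\subsection{The stretch factor}

We fix an element $\theta\in\hat\Gamma$ represented by a pseudo-Anosov homeomorphism of the closed surface $M$ that fixes $x$ pointwise and preserves orientations of its two invariant foliations.
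It exists because periodic points are dense and we may pass to powers.
Let $\lambda>1$ be its stretch factor.
For any such homeomorphism of a closed surface, $\lambda$ is a simple eigenvalue on the first cohomology, and all other eigenvalues have smaller modulus \cite[Theorem 5.3]{mcm}.

\begin{lem}\label{lem-eigen}
The element $\theta$ has an eigenvalue of modulus at least $\lambda$ on $U$.
\end{lem}

\begin{proof}
By Deligne's theorem \cite[4.2.6 and 4.2.9]{deligne}, the identity component of the Zariski closure of the monodromy group of a smooth projective family is semisimple.
For the action of $\Lambda$ on $V\oplus U$, this component is thus the image of $\Sp(V)\times\mathbf{G}$, where $\Sp(V)$ acts on $V$ in the standard way and $\mathbf{G}$ is semisimple and acts trivially on $V$.
Replacing $\theta$ by a power, we write it as $(\theta_1,\theta_2)$.

Suppose first that $\Sp(V)$ acts non-trivially on $U$.
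Then $U$ contains a tensor product $V'\otimes U'$ of irreducible representations of the two factors, with $V'$ non-trivial.
Let $\lambda_i^{\pm 1}$ be the eigenvalues of $\theta_1$, with $\lambda=|\lambda_1|\geq\cdots\geq|\lambda_g|\geq 1$.
If $(m_1,\ldots,m_g)$ is the highest weight of $V'$, then $m_1\geq 1$ and $m_i\geq 0$, and $\prod\lambda_i^{m_i}$ is an eigenvalue of $\theta_1$ on $V'$.
As $\theta_2$ has determinant 1 on $U'$, the lemma follows in this case.

Suppose next that $\Sp(V)$ acts trivially on $U$.
The form $I_{\varphi_1^*v\cup\varphi_2^*v'}(\eta,\eta')$ on $U\otimes U\otimes V\otimes V$ is $\Lambda$-invariant.
It is then invariant under $\Sp(V)$ acting on $\eta$ and $\eta'$ alone.
Hence
\[(\varphi_1^*v\cup\varphi_2^*v')\cdot T(a,a')=\langle\Psi v,v'\rangle\]
for an endomorphism $\Psi$ of $U$ independent of the dual pair, where $\langle\,,\rangle$ is the intersection form.
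Let $U_1$ be the sum of the images of $\mu(t_c^k)-1$ over all non-separating curves $c$ in $M$.
Its orthogonal complement $U_0$ is the space of vectors fixed by all $\mu(t_c^k)$.

For each $c$ there is a dual pair disjoint from $c$.
By Lemma \ref{lem-comm}, the pull-backs under $\varphi_1$ and $\varphi_2$ of the image of $\mu(t_c^k)-1$ vanish on its surface $T$.
Thus $\Psi U_1=0$ and $\Psi U\subset U_0$.

Now fix a dual pair, and apply Lemma \ref{lem-degen}.
A class fixed by a multitwist whose exponents have the same sign vanishes on its curves, so $U_0\subset q^*H^1(N_0)$.
Since $\tau_1=0$, equation (\ref{eq-deg}) shows that for $s=1$ each map $\bar R\to N_0$ is constant or factors through a rational curve.
It is then zero on $H^1$.
By (\ref{eq-pieces}), $\langle\Psi v,v'\rangle=0$ for $v,v'\in U_0$, that is, $\Psi U_0\subset U_1$.

It follows that $\Psi^3=0$.
By (\ref{eq-diag}) and Proposition \ref{prop-tau}, we have
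\[\Delta_\varphi\cdot T(a,a')=\tau_1+\tau_2-\mathrm{tr}\,\Psi=0.\]
This contradicts (\ref{eq-pos}).
\end{proof}

\begin{lem}\label{lem-geom}
For $i=1,2$, there is an index $s$ such that $\varphi_i$ is constant on the connected components of the fibers of $\pr_s\colon X\to C$.
\end{lem}

\begin{proof}
Let $\Gamma_s$ be the image of $\Gamma$ in $P(M,\{x_1,\ldots,x_s\})$, and let $K_s$ be the kernel of $\Gamma_s\to\Gamma_{s-1}$.
The sequence $0\to H^1(\Gamma_{s-1})\to H^1(\Gamma_s)\to H^1(K_s)$ is exact and $\theta$-equivariant.
The group $K_s$ is the fundamental group of a finite cover of $M\setminus\{x_1,\ldots,x_{s-1}\}$.
On it, $\theta$ acts by a lift, which is pseudo-Anosov on the compactified cover, with oriented foliations and stretch factor $\lambda$.
Punctures contribute only roots of unity as eigenvalues.
The generalized eigenspaces of $\theta$ in $H^1(\Gamma;\C)$ for eigenvalues of modulus at least $\lambda$ therefore have total dimension at most $n$.
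They are spanned by the $n$ classes $\pr_s^*\eta_+$, where $\eta_+\in V$ is the eigenvector for $\lambda$.

By Lemma \ref{lem-eigen}, $\varphi_i^*U$ contains a non-zero class $\sum_sc_s\pr_s^*\eta_+$.
The space $\varphi_i^*U$ is $\hat\Gamma$-invariant and $V$ is irreducible, so it contains $\sum_sc_s\pr_s^*\eta$ for every $\eta\in V$.
Take linearly independent holomorphic 1-forms $\eta$ and $\eta'$ on $C$.
By Hodge theory on $\bar X$, the forms $\sum c_s\pr_s^*\eta$ and $\sum c_s\pr_s^*\eta'$ are pull-backs of holomorphic forms on the curve $C'$.
Their wedge product is thus zero.
Its component in $dw_s\wedge dw_t$ is $c_sc_t$ times a non-zero function, so exactly one $c_s$ is non-zero.
Hence $\pr_s^*\eta$ is the pull-back of a non-zero holomorphic form under $\varphi_i$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
Since $\Gamma$ is normal in $B(M,x)$, all the groups $\pr_s(\Gamma)$ define the same regular covering $\varpi\colon\tilde C\to C$.
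Let $G$ be its deck group.
The maps $\rho_i$ have connected fibers.
By Lemma \ref{lem-geom}, we may identify $C_1$ and $C_2$ with $\tilde C$ so that $\rho_1$ and $\rho_2$ are lifts of $\pr_s$ and $\pr_t$.
We have $s\neq t$ because $\rho$ is surjective.
The complement of $\rho(X)$ is the disjoint union of the graphs $\Delta_\gamma$ of the elements $\gamma\in G$.
By Proposition \ref{prop-model} (i), there is a subset $S$ of $G$ with
\[\kappa=\sum_{\gamma\in S}a_\gamma[\Delta_\gamma]\quad\textrm{and}\quad u_1\simeq u_2\circ\gamma\ \textrm{ for }\gamma\in S.\]
Intersecting with $\Delta_\gamma$ gives $\chi(N)d_1=a_\gamma\chi(\tilde C)$.
Intersecting with $\tilde C\times\{\mathrm{pt}\}$ gives $d_1=\sum a_\gamma$.
Hence $|S|=\chi(\tilde C)/\chi(N)$.

The subgroup $G_0=\{\gamma\in G\mid u_1\circ\gamma\simeq u_1\}$ has order at least $|S|$.
The image of $u_1$ has trivial centralizer, so $u_1$ extends from $\pi_1(\tilde C)$ to $\pi_1(\tilde C/G_0)$.
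We obtain a map $\tilde C/G_0\to N$ of non-zero degree with $|\chi(\tilde C/G_0)|\leq|\chi(N)|$.
By Kneser's inequality, it has degree one and the two surfaces have the same genus, so it is homotopic to a homeomorphism.
Let $p$ be the inverse of this homeomorphism followed by the covering $\tilde C/G_0\to C$.
Then $p\circ u_1\simeq\varpi$ and $p\circ u_2\simeq\varpi$, as required.
\end{proof}

\section{Coordinates in the general case}\label{sec-coord}

Let $p\colon N\to M$ be a finite covering with $p(y)\subset x$.
We say that a homomorphism $f$ from a finite index subgroup of $P$ into $P(N,y)$ {\it lies over} $p$ if $p_*\circ f_j=\pr_s$ whenever $p(y_j)=x_s$.
In other words, $f$ and $p^*$ have the same coordinates.

Let $F_r\subset\bar X$ be the inverse image of a general curve in $C^n$ along which only the $r$-th coordinate varies.
It is dual to $\prod_{r'\neq r}\pr_{r'}^*\omega$.
If $f_j$ is null-homotopic on $F_r$, then (\ref{eq-diag}) gives
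\begin{equation}\label{eq-fiber}
\Delta_{f_{jl}}\cdot F_r=\deg(f_l|F_r).
\end{equation}

\begin{prop}\label{prop-coord}
If $f\colon\Gamma\to P(N,y)$ detects an HBC, then $f$ lies over a finite covering $p$ such that $p(y)$ contains at least two points.
\end{prop}

\begin{proof}
By Lemma \ref{lem-twist} (ii), we may assume that $f_{12}$ detects an HBC.
Let $p$, $s$ and $t$ be as in Theorem \ref{thm-two}.
The classes $f_1^*\omega$ and $f_2^*\omega$ are non-zero multiples of $\pr_s^*\omega$ and $\pr_t^*\omega$, respectively.

We claim that for each $l\geq 3$, either $f_{1l}$ or $f_{2l}$ detects an HBC.
Otherwise $\Delta_{f_{1l}}=\Delta_{f_{2l}}=0$ by Lemma \ref{lem-class}.
By (\ref{eq-fiber}), we then have $\deg(f_l|F_r)=0$ for every $r$.
If $f_l^*\omega$ were non-zero, then $f_l$ would be a holomorphic fibration followed by a map of non-zero degree.
This fibration would be constant on the components of all the $F_r$, and hence constant.
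Thus $f_l^*\omega=0$.
For $v\in H^1(N)$, equation (\ref{eq-diag}) gives
\[0=\Delta_{f_{1l}}\cup f_1^*v=f_1^*\omega\cup f_l^*v+f_1^*v\cup f_l^*\omega=f_1^*\omega\cup f_l^*v.\]
Multiplying by $f_2^*v'\cup\prod_{r\neq s,t}\pr_r^*\omega$, we obtain $(f_l^*v\cup f_2^*v')\cdot F_t=0$ for all $v$ and $v'$.
Therefore $\Delta_{f_{2l}}\cdot F_t=\deg(f_2|F_t)\neq 0$, a contradiction.

Say $f_{1l}$ detects an HBC, and let $p'$ be the covering given for it by Theorem \ref{thm-two}.
Comparing kernels, we see that $p'\circ f_1\simeq\pr_s$ with the same index $s$.
As $f_1$ has finite index image, $p'\simeq p$.
Consequently, for every $j$ there is an index $s(j)$ with $p\circ f_j\simeq\pr_{s(j)}$.

Choose a path from $p(y_j)$ to $x_{s(j)}$ conjugating these two homomorphisms, and lift it to a path from $y_j$ to a point $y_j^0$.
Suppose $y_j^0=y_l^0$ with $j\neq l$.
Then $f_j\simeq f_l$, so $\Delta_{f_{jl}}$ is a non-zero multiple of $\pr_{s(j)}^*\omega$ and vanishes on $X$.
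This contradicts Lemma \ref{lem-rigid}.
The points $y_j^0$ are thus distinct, and some isotopy of $N$ carries each $y_j$ to $y_j^0$ along a path homotopic to the chosen one.
The map $f$ lies over the composition of $p$ with the resulting homeomorphism.
\end{proof}

\section{Homomorphisms with the same coordinates}\label{sec-rigid}

In this section, $\Gamma$ is a finite index subgroup of $P$, and $f\colon\Gamma\to P(N,y)$ lies over $p$.

\subsection{The punctured plane}

Put $J=y\setminus\{y_m\}$ and $x_t=p(y_m)$.
Let $\HH\to N$ be the universal covering, with a base point $\tilde y$ over $y_m$, and let $\Omega\subset\HH$ be the inverse image of $J$.
The free group
\[\calf=\pi_1(\HH\setminus\Omega,\tilde y)=\ker\big(\pi_1(N\setminus J,y_m)\to\pi_1(N,y_m)\big)\]
is a normal subgroup of $P(N,y)$.
Each element of $P(N,y)$ lifts to a mapping class of $(\HH,\Omega)$ fixing $\tilde y$, and this lift induces its conjugation action on $\calf$.
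Comparing with the lift of an isotopy from the identity, we obtain the following:

\begin{enumerate}
\item[$(\ast)$] If $f(\gamma)$ fixes a point $e\in\Omega$ lying over $x_s$, then $\pr_t(\gamma)$ and $\pr_s(\gamma)$ are conjugate by the projection to $M$ of a path from $\tilde y$ to $e$. This projection is not a null-homotopic loop.
\end{enumerate}

For a finite subset $E$ of $\Omega$, let $q_E\colon\calf\to\calf_E=\pi_1(\HH\setminus E,\tilde y)$ be the natural map.
These maps embed $\calf$ in the inverse limit $\hat\calf$ of the discrete groups $\calf_E$, on which $P(N,y)$ acts by continuous automorphisms.
Each $w\in\calf$ is a finite product of loops around punctures.
If $E$ contains none of these punctures, then $q_E(w)=1$.

\begin{lem}\label{lem-normal}
Let $K$ be a finitely generated subgroup of $P(N,y)$ normalized by $f(\Gamma)$.
If all elements of $K$ have trivial coordinates, then $K$ is trivial.
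\end{lem}

\begin{proof}
By induction on $m$, we may assume $K\subset\calf$.
There is a finite set $E_0$ with $q_E(K)=1$ whenever $E\cap E_0=\emptyset$.
If $K\neq 1$, choose $E$ with $q_E(K)\neq 1$.
By $(\ast)$ and Lemma \ref{lem-path} (i), all orbits of $f(\Gamma)$ in $\Omega$ are infinite.
By B.~H.~Neumann's lemma, some element of $f(\Gamma)$ sends $E$ to a set $E'$ disjoint from $E_0$.
Since this element normalizes $K$, we have $q_{E'}(K)\neq 1$, a contradiction.
\end{proof}

\subsection{Triviality of a cocycle}

\begin{prop}\label{prop-cocycle}
Suppose that $p(y)$ contains at least two points.
Then there is $\epsilon\in P(N,y)$ with trivial coordinates such that $f(\gamma)=\epsilon\,p^*(\gamma)\epsilon^{-1}$ for all $\gamma$ in a finite index subgroup of $\Gamma$.
\end{prop}

The proof propagates a trivialization along commuting subgroups, as in Popa's cocycle superrigidity \cite{popa}.
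For the use of one-endedness in such arguments, compare \cite{cj}.

\begin{proof}
We number $y$ so that $p(y_1)\neq p(y_2)$, and add the strands one at a time.
There is nothing to prove for the first strand.
We freely shrink $\Gamma$, keeping it normal in $B(M,x)$, and conjugate $f$ by elements with trivial coordinates.
We may thus assume that $f$ and $p^*$ agree after forgetting $y_m$, and that some $y_j\in J$ does not lie over $x_t$.
Put $\delta(\gamma)=f(\gamma)p^*(\gamma)^{-1}\in\calf$ and ${}^\gamma w=p^*(\gamma)wp^*(\gamma)^{-1}$.
We have $\delta(\gamma\gamma')=\delta(\gamma)\,{}^\gamma\delta(\gamma')$.

\begin{claim}\label{claim-alpha}
There is a 2-HBC $\alpha$ with a lift $\tilde\alpha$ encircling $y_j$ and $y_m$ such that, after conjugating $f$ by an element of $\calf$, we have $\delta(\Gamma\cap G_\alpha)\subset\langle\zeta\rangle$, where $\zeta=t_{\tilde\alpha}$.
\end{claim}

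By (\ref{eq-fiber}) with $r=t$ and Lemmas \ref{lem-class} and \ref{lem-twist} (iii), $f_{jm}$ detects a 2-HBC $\alpha$.
Choose $z=t_\alpha^k\in\Gamma$, with $k>0$, such that $f(z)$ is a multitwist about HBCs.
One of its curves, say $c$, encircles $y_j$ and $y_m$.
The group $f(\Gamma\cap G_\alpha)$ permutes the curves of the multitwist.
It fixes $c$ because distinct disjoint HBCs encircle distinct sets of points.

A path inside $c$ from $y_m$ to another marked point $y_l$ therefore conjugates $f_m$ to $f_l$ on $\Gamma\cap G_\alpha$.
By Lemma \ref{lem-path} (ii), its projection is homotopic to the defining arc of $\alpha$.
This determines its end point, so $l=j$.
Thus $c$ is a 2-HBC whose defining arc is homotopic in $N$ to that of a lift $\tilde\alpha$ of $\alpha$.
As elements of $\calf$, the twists $t_c$ and $\zeta$ are loops around the same puncture $e\in\Omega$, and are hence conjugate.
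We may then assume $t_c=\zeta$.
For $\gamma\in\Gamma\cap G_\alpha$, both $f(\gamma)$ and $p^*(\gamma)$ commute with $\zeta$, and so does $\delta(\gamma)$.
The centralizer of $\zeta$ in $\calf$ is $\langle\zeta\rangle$, which proves the claim.

Let $\Omega^*\subset\Omega$ be the set of punctures not lying over $x_t$.

\begin{claim}\label{claim-supp}
After shrinking $\Gamma$, each $\delta(\gamma)$ is a finite product of loops around punctures in $\Omega^*$.
\end{claim}

Let $J_t=y\cap p^{-1}(x_t)$.
The group $\Gamma\cap\ker\pr_t$ is finitely generated and normal in $\Gamma$.
By Lemma \ref{lem-normal}, both $f_{J_t}$ and $(p^*)_{J_t}$ kill it.
By Claim \ref{claim-alpha}, they agree on $\Gamma\cap G_\alpha$, whose image under $\pr_t$ is of finite index.
They therefore agree on a finite index subgroup of $\Gamma$.
On this subgroup, $\delta(\gamma)$ dies when the points of $J\setminus J_t$ are filled in.
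The claim follows.

We enlarge $k$ so that $\Gamma$ contains the $k$-th powers of all elements of $P$.
Let $\mathcal{L}$ be the set of isotopy classes of non-separating simple loops based at $x_t$ and avoiding the other marked points.
For $a\in\mathcal{L}$, let $\ell_a\in\Gamma$ be the $k$-th power of the push of $x_t$ along $a$, in either direction.

\begin{claim}\label{claim-limit}
As $|i|\to\infty$, the elements $\delta(\ell_a^i)$ converge in $\hat\calf$ to an element $\epsilon$ independent of $a\in\mathcal{L}$.
\end{claim}

Call $a,a'\in\mathcal{L}$ adjacent if they meet only at $x_t$ and cross there.
For such loops, choose a non-separating curve $b$ disjoint from $a\cup a'$ and passing through all the other marked points.
Let $\ell\in\Gamma$ be the $k$-th power of the braid moving all those points once around $b$.
It commutes with $\ell_a$ and $\ell_{a'}$.
The homology classes of $a$ and $b$ are independent, so by $(\ast)$ the group $G=\langle\ell,\ell_a\rangle\cong\Z^2$ acts freely on $\Omega^*$.

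Fix a finite set $E\subset\Omega$ and a generator $\gamma_0$ of $G$.
By Claim \ref{claim-supp} and freeness, $q_E({}^\gamma\delta(\gamma_0))=1$ for all but finitely many $\gamma\in G$.
For those $\gamma$ we have $q_E(\delta(\gamma\gamma_0))=q_E(\delta(\gamma))$.
Since $\Z^2$ is one-ended, $q_E\circ\delta$ is constant outside a finite subset of $G$.
Hence $\delta(\gamma)$ converges as $\gamma\to\infty$ in $G$.
In particular, $\delta(\ell_a^i)$ and $\delta(\ell^i)$ have the same limit, and the same holds for $a'$.

It remains to see that $\mathcal{L}$ is connected under adjacency, for which we use Putman's method \cite{putman}.
The group $\PMod(M,x)$ acts transitively on $\mathcal{L}$.
For a suitable $a\in\mathcal{L}$, each curve $c$ in the standard generating set of twists (see \cite[Section 4.4]{fm}) is disjoint from $a$ or meets it once.
The loop $t_c(a)$ is then equal or adjacent to $a$.
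Connectivity follows, and so does the claim.

For $\gamma\in\Gamma$, the conjugate $\gamma\ell_a\gamma^{-1}$ is again of the form $\ell_{a'}$, and
\[\delta(\gamma\ell_a^i\gamma^{-1})=\delta(\gamma)\cdot{}^\gamma\delta(\ell_a^i)\cdot{}^{\gamma\ell_a^i}\delta(\gamma^{-1}).\]
The last factor tends to 1 by Claim \ref{claim-supp}, because $\langle\ell_a\rangle$ acts freely on $\Omega^*$.
We obtain
\begin{equation}\label{eq-cob}
\epsilon=\delta(\gamma)\,{}^\gamma\epsilon\quad\textrm{for all }\gamma\in\Gamma.
\end{equation}

We finally show $\epsilon\in\calf$.
For $z=t_\alpha^k$, we have $p^*(z)=\zeta^k\sigma$, where $\sigma$ is a multitwist about the other lifts of $\alpha$.
By Claim \ref{claim-alpha} and (\ref{eq-cob}), $\epsilon=\zeta^i\sigma(\epsilon)\zeta^{-k}$ for some integer $i$.
The lift of $\sigma$ to $\HH$ is supported in disjoint disks missing $\tilde y$ and the arc from $\tilde y$ to $e$, and it fixes $\Omega$ pointwise.
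Let $E$ be a finite set containing $e$.
Cutting along a ray from $e$ that avoids these disks, we write $\calf_E=\langle\zeta\rangle*\calf_E'$, where $\sigma$ fixes $\zeta$ and preserves $\calf_E'$.
If $q_E(\epsilon)\notin\langle\zeta\rangle$, then the final exponents of $\zeta$ in the normal forms of $q_E(\epsilon)$ and $\zeta^i\sigma(q_E(\epsilon))\zeta^{-k}$ differ by $k$, which is impossible.
Thus $q_E(\epsilon)$ is a power of $\zeta$, with exponent independent of $E$, and $\epsilon\in\langle\zeta\rangle\subset\calf$.
Equation (\ref{eq-cob}) now reads $f(\gamma)=\epsilon\,p^*(\gamma)\epsilon^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Let $\Gamma$ and $f$ be as in the theorem.
Choose a finite index normal subgroup $\Gamma_0$ of $B(M,x)$ contained in $P\cap f^{-1}(P(N,y))$.
Since $B(N,y)$ is torsion-free, the restriction of $f$ to $\Gamma_0$ detects an HBC.
We apply Propositions \ref{prop-coord} and \ref{prop-cocycle}, and absorb the conjugation by $\epsilon$ by composing $p$ with a homeomorphism of $(N,y)$.
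After shrinking $\Gamma_0$, we have $f=p^*$ on $\Gamma_0$.

Let $\gamma\in\Gamma$, and let $\tilde\gamma$ be its lift starting at $y$.
It ends at some subset $\bar y$ of $p^{-1}(x)$.
Composing paths from left to right, we put $\psi=f(\gamma)^{-1}\tilde\gamma$, a braid from $y$ to $\bar y$.
Let $\bar p^*$ be the lifting homomorphism associated with $\bar y$, which is defined on $\Gamma_0$ by normality.
For $\gamma_0\in\Gamma_0$, we have
\[f(\gamma)p^*(\gamma_0)f(\gamma)^{-1}=p^*(\gamma\gamma_0\gamma^{-1})=\tilde\gamma\,\bar p^*(\gamma_0)\tilde\gamma^{-1},\]
and hence $p^*(\gamma_0)=\psi\,\bar p^*(\gamma_0)\psi^{-1}$.
By Lemma \ref{lem-path} (i), each strand of $\psi$ projects to a null-homotopic loop in $M$, and is therefore itself a null-homotopic loop.
Thus $\bar y=y$, and $\psi$ is a pure braid with trivial coordinates centralizing $p^*(\Gamma_0)$.
Lemma \ref{lem-normal}, applied to $\langle\psi\rangle$, gives $\psi=1$.
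We conclude that $p^*(\gamma)$ is defined and is equal to $f(\gamma)$.
\qed

\end{document}
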